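# A Complete Invariance Calculus for Differential-Algebraic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellwig and Platzer gave a calculus for differential-algebraic programs with real-analytic flows. Their main theorem is soundness, and completeness was known only for systems that reduce to ODEs. We repair three of their axioms and extend the calculus so that it is complete for the semialgebraic invariants of *arbitrary* semialgebraic differential constraints. Completeness is with respect to all $C^1$ flows that switch finitely often, and for these flows invariance is decidable. The extended calculus remains sound for analytic flows, where it derives every closed hidden constraint. We also show that invariance has no complete effective calculus over analytic flows, or over all $C^1$ flows.

## 1. Previous results and contribution

The program $\{x:F\}$ lets $x\in\mathbb R^n$ evolve subject to a formula $F(x,x',z)$ of real arithmetic, with constant parameters $z$. This covers singular and underdetermined differential-algebraic equations, differential inequalities and multi-mode systems. A formula $P$ is an *invariant* if $P\to[x:F]P$ is valid.

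The best previous results are the following.

* For polynomial ODEs, invariance is decidable (Liu, Zhan and Zhao [3]) and completely axiomatized (Platzer and Tan [4]). The later complete methods of Ghorbal and Sogokon [5] and Panja and Platzer [6] also concern ODEs.
* Hellwig and Platzer [1, Theorem 1] state soundness of a calculus for their logic dAL, which allows arbitrary $F$ and uses analytic flows. They inherit completeness for systems reducible to ODEs.
* Hellwig, Qian and Platzer [2] give a sound refinement calculus for $C^1$ flows. It certifies each step of index reduction by differentiation.
* Singer [7] decides whether algebraic differential equations and inequalities have an analytic solution on some interval. Aschenbrenner, van den Dries and van der Hoeven [8, 9] decide solvability in Hardy fields.

We work with *tame* flows, those with the finite-switching property on which ghost switching in [1] rests. They lie between the flows of [1] and those of [2]. We prove:

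| Flows | Invariance for arbitrary $F$ and $P$ |
|---|---|
| analytic, as in [1] | not recursively enumerable |
| tame | decidable and completely axiomatized |
| all $C^1$, as in [2] | not recursively enumerable |

The middle row uses [8, 9]. Those results concern germs whose derivatives of all orders exist and do not oscillate, and a tame flow need not have this property. Two new steps bridge the gap. One is an extension theorem for partial derivations (Section 4). The other is the existence of finite certificates that involve only first derivatives and are checked in real arithmetic (Section 5).

## 2. The calculus and the main theorem

Terms are polynomials over $\mathbb Q$. The letters $F,G,P,Q$ denote formulas of real arithmetic, and $R$ denotes any dAL formula. We use standard semialgebraic geometry [13] freely.

### Flows

A *flow* is a $C^1$ map $\gamma:[0,T]\to\mathbb R^n$ with $T>0$. It is an *$F$-flow* if $F(\gamma(t),\gamma'(t),z)$ holds for all $t$.

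Each class of flows gives a semantics. The runs of $\{x:F\}$ lead from $(\gamma(0),\gamma'(0))$ to $(\gamma(T),\gamma'(T))$ along $F$-flows in the class, leaving other variables fixed. As in [1, 2], each state satisfying $F$ also has a run of duration zero.

A flow is *analytic* if it extends analytically to a neighbourhood of $[0,T]$. It is **tame** if, for every semialgebraic $S\subseteq\mathbb R^{1+2n}$, the set
$$\{t:(t,\gamma(t),\gamma'(t))\in S\}$$
is a finite union of points and intervals. It is *$k$-tame* if it is $C^k$ and the same holds for $(t,\gamma,\dots,\gamma^{(k)})$.

Analytic flows are $k$-tame for every $k$, by the identity theorem. Both analytic and tame flows are closed under restriction, time reversal and adding a clock. Tame flows are also closed under $C^1$ concatenation.

Let $G^-$ be $G$ with $x'$ replaced by $-x'$. With $\tau$ fresh, define
$$\mathsf{Next}\,G\equiv\exists\tau\exists\tau'\big(\tau=0\wedge\langle x,\tau:\tau'=1\wedge(\tau=0\vee G)\rangle\,\tau>0\big),$$
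$$\mathsf{Prev}\,G\equiv[x':=-x']\,\mathsf{Next}\,G^- .$$
Thus $\mathsf{Next}\,G$ says that some flow starts at the current state and satisfies $G$ on $(0,T]$. Likewise $\mathsf{Prev}\,G$ says that some flow ends at the current state and satisfies $G$ on $[0,T)$.

### Certificates

An *observable* is a total function with values in $[-1,1]$ whose graph is definable in real arithmetic without parameters. Write $w=(a,b,z)$ for the current value of $(x,x',z)$. A *certificate* is a finite list $\rho=(r_1,\dots,r_m)$ of observables
$$r_i=r_i(t,\xi,w,c_1,\dots,c_{i-1}).$$
Here $\xi$ stands for the position at time $t$, and $c_i$ for the limit of $r_i$ as $t\downarrow0$.

For a velocity $v$, put $Dr=\partial r/\partial t+\nabla_\xi r\cdot v$. Let $\mathsf{Mon}_i$ be the formula

> if $r_i$ is differentiable in $(t,\xi)$ at this point, then $\operatorname{sgn}(r_i-c_i)=\operatorname{sgn}Dr_i$.

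Define the real-arithmetic formula
$$\begin{aligned}\mathsf{Lim}_\rho G(w)\equiv\ \exists c\ \forall\varepsilon>0\ \exists t,\xi,v\ \Big(&G(\xi,v,z)\wedge0<t<\varepsilon\wedge|\xi-a|<\varepsilon\wedge|v-b|<\varepsilon\\ &\wedge\bigwedge_i\big(|r_i-c_i|<\varepsilon\wedge\mathsf{Mon}_i\big)\Big).\end{aligned}$$

### Axioms

Put
$$\mathsf{Gap}(F,G)\equiv\neg F\wedge G\wedge\big(\mathsf{Next}(F\wedge\neg G)\vee\mathsf{Prev}(F\wedge\neg G)\big),$$
and let $\mathsf{NoGap}\equiv\neg\mathsf{Gap}(F,G)\wedge\neg\mathsf{Gap}(G,F)$.

The **core calculus** $\mathcal C_0$ consists of first-order logic, real arithmetic, the usual modal and discrete-program rules, and the following axioms.

* **ML** (monotone limits): $\mathsf{Next}\,G\to\mathsf{Lim}_\rho G(x,x',z)$, for each certificate $\rho$.
* **RI** (real induction, modelled on the ODE criteria of [3, 4]):
$$\forall x\forall x'(P\to[x:F]P)\leftrightarrow\forall x\forall x'\Big(F\to\big(P\to\neg\mathsf{Next}(F\wedge\neg P)\big)\wedge\big(\neg P\to\neg\mathsf{Prev}(F\wedge P)\big)\Big).$$
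* **REF** (refinement): $[x:F]G\wedge[x:G]R\to[x:F]R$.
* **GS⁺** (ghost switching): $[x:F\vee G]\mathsf{NoGap}\wedge[(\{x:F\}\cup\{x:G\})^*]R\to[x:F\vee G]R$.

The **full calculus** $\mathcal C$ adds the axioms of [1]. These are its ghost switching axiom GS and the following, where ° marks a repair.

| Name | Axiom |
|---|---|
| DW | $[x:F]F$ |
| C | $[x:F\wedge G]R\leftrightarrow[x:G\wedge F]R$ |
| DX | $[x:F]R\to(F\to R)$ |
| DR | $[x:F]R\to\forall y\forall y'[x,y:F\wedge G]R$ |
| AG | $[x:F]G(h)\wedge\forall y\forall y'[x,y:F\wedge G(y)]R\to[x:F]R$ |
| DE° | $De=0\to[x:e=0]\,De=0$ |
| DI° | $(F\to P)\wedge[x:F]DP\to[x:F]P$ |
| BDG° | $y'=g\wedge[x,y:F\wedge y'=g]\,\lVert y\rVert^2\le h\to\big([x:F]R\leftrightarrow[x,y:F\wedge y'=g]R\big)$ |

Here $e(x,z)$, $h(x,x',z)$ and $g(x,x',y,z)$ are polynomial, and $De=\nabla_xe\cdot x'$. The variables $y,y'$ do not occur in $F$ or $R$, nor in $G(\cdot)$ in AG. In DI°, $P$ is a positive Boolean combination of atoms $e\ge0$ and $e>0$, and $DP$ is the conjunction of the corresponding formulas $De\ge0$.

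The repairs are needed for the May 2025 version of [1].

* Its DE lacks the hypothesis $De=0$. It fails for $e=x$ at $x=0$, $x'=1$, because of the zero-duration run. This hypothesis also appears in [2].
* Its DI differentiates parameters too. It fails for $F\equiv x'=-1$ and $P\equiv x+z\ge0$ at $x=z=0$, $x'=-1$, $z'=1$.
* Its BDG lacks the hypothesis $y'=g$. It fails for $F$ true, $R$ false and $g=0$ at $y'=1$.

### Main theorem

Call a formula *closed* if it defines a closed set of pairs $(x,x')$ for each value of $z$.

**Theorem 1.**

**(a) Soundness.** $\mathcal C$ is sound for analytic flows. $\mathcal C_0$ is also sound for tame flows.

**(b) Invariants.** For all $F$ and $P$, the formula $P\to[x:F]P$ is valid for tame flows if and only if it is derivable in $\mathcal C_0$. This is decidable. The set of parameters for which $P$ is invariant is semialgebraic and computable. For each $k\geq1$, invariance for $k$-tame flows is also decidable, and every such invariant is derivable in $\mathcal C$.

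**(c) Hidden constraints.** For arbitrary $F$ and closed $Q$, the following are equivalent:

1. $Q$ holds along every analytic $F$-flow.
2. $Q$ holds along every $C^1$ $F$-flow.
3. $\mathcal C_0$ derives $\tau=0\to[x,\tau:F\wedge\tau'=1](\tau=0\vee Q)$.

If closed $F$ and $G$ have the same analytic flows, then $\mathcal C_0$ derives $F\wedge G\to([x:F]R\leftrightarrow[x:G]R)$ for every $R$.

**(d) Exact switching.** In the analytic or the tame semantics, $\mathsf{NoGap}$ is valid if and only if every $(F\vee G)$-flow is a finite concatenation of $F$-flows and $G$-flows. For tame flows this is decidable. For analytic flows, $\mathsf{NoGap}$ is strictly weaker than the mode consistency condition of [1].

**(e) Limits.** For analytic flows, and for all $C^1$ flows, the valid formulas $P\to[x:F]P$ are not recursively enumerable.

Part (c) holds in the original semantics of [1]. It covers every solution-preserving transformation between closed constraints in the same variables, whichever procedure produced it. Part (b) is not completeness for all analytic invariants, and by (e) no sound effective calculus achieves that. We give no complexity bound for the decision procedure.

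## 3. Soundness

We prove Theorem 1(a). The modal and discrete rules do not depend on the class of flows. The next four arguments apply to both analytic and tame flows.

**ML.** Let $\gamma$ witness $\mathsf{Next}\,G$. Given $c_1,\dots,c_{i-1}$, put
$$f_i(t)=r_i(t,\gamma(t),w,c_1,\dots,c_{i-1}).$$
For each real $q$, tameness makes the truth value of $f_i(t)<q$ constant for small $t>0$. So the bounded function $f_i$ has a limit $c_i$ as $t\downarrow0$.

Again by tameness, there is an interval $(0,\delta)$ on which one of two things happens. Either $r_i$ is nowhere differentiable along $\gamma$, or it is everywhere differentiable along $\gamma$ and $Dr_i$ has constant sign. In the second case $f_i'=Dr_i$, so $f_i-c_i$ has that same sign. Hence $\mathsf{Mon}_i$ holds on $(0,\delta)$ in both cases. Given $\varepsilon$, the point $(t,\gamma(t),\gamma'(t))$ is a witness for all small $t$.

**RI.** A state violating the right side yields an $F$-flow from $P$ to $\neg P$. Conversely, take such a flow. Partition $[0,T]$ into finitely many points and open intervals on which $P$ has constant truth value, and consider the first piece on which $P$ fails. If it is an interval, its left endpoint satisfies $F\wedge P\wedge\mathsf{Next}(F\wedge\neg P)$. If it is a point, that point satisfies $F\wedge\neg P\wedge\mathsf{Prev}(F\wedge P)$.

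**REF.** Initial segments of runs are runs. So $[x:F]G$ makes every $F$-run from the current state a $G$-run.

**GS⁺.** Take an $(F\vee G)$-flow along which $\mathsf{NoGap}$ holds. Cut it at finitely many times so that $F$ and $G$ have constant truth values on each remaining open interval. If $F\wedge\neg G$ holds on such an interval, both endpoints satisfy $F$, since otherwise $\mathsf{Gap}(F,G)$ would hold there. The case $G\wedge\neg F$ is symmetric. If $F\wedge G$ holds, cut at the midpoint and give each closed half a mode that is true at its outer endpoint. The flow is therefore a run of the loop.

The remaining axioms concern analytic flows.

* DW, C and DX are immediate. DR follows by projecting a flow.
* For AG, extend $\gamma$ by the analytic function $y=h(\gamma,\gamma',z)$.
* For DE°, differentiate $e=0$ if the duration is positive, and use the hypothesis otherwise.
* For DI°, each $e$ occurring in $P$ is nondecreasing.
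* For BDG°, one direction is projection. For the other, solve $y'=g(\gamma,\gamma',y,z)$ from the current value of $y$. The solution is analytic and has the required initial derivative. The bound by $h$ prevents blow-up, so it extends past $T$.

For GS it suffices to show that mode consistency implies $\mathsf{NoGap}$. Mode consistency requires $F\leftrightarrow G$ at each state that is an exit point of one mode and an entry point of the other.

Suppose $\mathsf{Gap}(F,G)$ holds, so $F\leftrightarrow G$ fails. The witnessing flow is nonconstant, because the truth value of $F$ changes. It therefore also witnesses progress as defined in [1]. A witness of $\mathsf{Prev}(F\wedge\neg G)$ makes the state an exit point of $F$ and an entry point of $G$. A witness of $\mathsf{Next}(F\wedge\neg G)$ makes it an exit point of $G$ and an entry point of $F$. Either way, mode consistency fails. The case $\mathsf{Gap}(G,F)$ is symmetric. ∎

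## 4. Extending partial derivations

Let $L$ be a real closed field with a convex subring $\mathcal O$ and associated valuation $\operatorname{val}$. Write $f\preccurlyeq g$, $f\prec g$ and $f\asymp g$ when $\operatorname{val}f$ is respectively $\ge$, $>$ and $=\operatorname{val}g$. For a subfield $K$, put $\mathcal O_K=\mathcal O\cap K$.

We use a standard fact [12, §4.3]. An ordered field with a convex valuation is real closed if and only if it is henselian, its residue field is real closed, and its value group is divisible.

Let $K\subseteq L$ be real closed and let $\partial:K\to L$ be a derivation. Write $g^\dagger=\partial g/g$. Call $\partial$ **admissible** if
$$g^\dagger>0\quad\text{and}\quad\partial f\prec g^\dagger\qquad\text{for all }f,g\in K\text{ with }f\preccurlyeq1,\ 0\ne g\prec1.\tag{1}$$
The model to keep in mind is $d/dt$ on germs at $t=0^+$. We do not assume $\partial K\subseteq K$.

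**Proposition 2.** Suppose $(L,\mathcal O)$ is $\aleph_1$-saturated. Let $K\subseteq L$ be countable, real closed and nontrivially valued. Every admissible $\partial:K\to L$ extends to an admissible derivation on a real closed field $\widehat K\subseteq L$ with $\partial\widehat K\subseteq\widehat K$.

We need two lemmas. Below, $d$ is the universal derivation of the field $K_1$ over $\mathbb Q$.

**Lemma 3.** Let $E\subseteq L$ be a subfield with divisible value group, and let $K_1$ be its real closure in $L$. For each $f\in\mathcal O_{K_1}$, the differential $df$ is an $\mathcal O_{K_1}$-linear combination of differentials of elements of $\mathcal O_E$.

*Proof.* The elements of $\mathcal O_{K_1}$ with this property form a ring $A$. If $p,q\in A$ and $q\asymp1$, then $p/q\in A$. By Zorn's lemma there is a maximal intermediate field $E'$ with $\mathcal O_{E'}\subseteq A$.

Let $\eta\in\mathcal O_{K_1}$ be a root of a monic $\pi\in\mathcal O_{E'}[X]$ with $\pi'(\eta)\asymp1$. We claim that $\eta\in E'$. Since $\mathcal O_{E'}$ is integrally closed, we may take $\pi$ to be the minimal polynomial of $\eta$. Differentiating $\pi(\eta)=0$ gives $\eta\in A$.

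Let $B$ be the integral closure of $\mathcal O_{E'}$ in $E'(\eta)$. The classical inclusion $\pi'(\eta)B\subseteq\mathcal O_{E'}[\eta]$ gives $B\subseteq A$. The valuation ring of $E'(\eta)$ is a localization of $B$, so it also lies in $A$. Maximality proves the claim.

Since $K_1$ is henselian, the claim shows that $E'$ is henselian. Lifting minimal polynomials of residues shows that $E'$ and $K_1$ have the same residue field. They also have the same divisible value group. So $E'$ is real closed, and $E'=K_1$. ∎

For $U\in L\setminus K$ with $U>0$, a *monomial in $U$* is an element $bU^l$ with $b\in K^\times$ and $l\in\mathbb Q$. The next lemma is a differential version of semialgebraic preparation (compare [15]).

**Lemma 4.** Let $K$ be real closed, let $u\in L\setminus K$, and let $K_1$ be the real closure of $K(u)$. Take finitely many $f_i\in\mathcal O_{K_1}$ and $g_j\in K_1^\times$. There are $a\in K$ and finitely many monomials $m_k\preccurlyeq1$ in $U=|u-a|$ such that:

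* each $g_j$ is a monomial in $U$ times some $e_j\asymp1$;
* all $df_i$ and $de_j$ lie in $\sum_k\mathcal O_{K_1}\,dm_k$.

*Proof.* Call an element *prepared* if it has the form $mp/q$, where $m$ is a monomial and $p\asymp q\asymp1$ are finite sums of monomials $\preccurlyeq1$. Let $\Gamma=\operatorname{val}K^\times$, which is divisible.

We find a field $E$ between $K(u)$ and $K_1$ with two properties. Its value group is divisible, and every finite subset of $E^\times$ is prepared for some choice of $a$.

*Case 1: $\operatorname{val}(u-a)$ attains a maximum over $a\in K$.* Fix such an $a$, and let $E=\bigcup_NK(U^{1/N})$. We claim that a finite sum of monomials with distinct exponents has the minimum of their valuations.

If $\operatorname{val}U\notin\Gamma$, these valuations are distinct. Otherwise $U\asymp b$ for some positive $b\in K$. By maximality, the residue of $U/b$ is outside the residue field of $K$. That field is real closed and the residue field of $L$ is ordered, so this residue is transcendental. Hence so is the residue of each $(U/b)^{1/N}$, and the claim follows.

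Thus every element of $E^\times$ is prepared, and the value group of $E$ is $\Gamma+\mathbb Q\operatorname{val}U$.

*Case 2: there is no maximum.* Let $E=K(u)$. Factor the finitely many numerators and denominators into constants and factors $u-p$ or $(u-p)^2+q^2$, with $p,q\in K$. Choose $a$ with $u-a\prec u-p$ for each such $p$. Then $u-a\prec a-p$.

Expanding at $a$, each factor is its value at $a$ times $1+\sigma$, where $\sigma$ is a sum of monomials $\prec1$. So the given elements are prepared, and the value group of $E$ is $\Gamma$.

In both cases $K_1$ has the same value group as $E$. Write each $g_j$ as an element of $E^\times$ times a unit of $\mathcal O_{K_1}$. Apply Lemma 3 to these units and to the $f_i$. Then prepare the finitely many nonzero elements of $E$ that have appeared, and apply the quotient rule. ∎

*Proof of Proposition 2.* It suffices to extend $\partial$ admissibly to the real closure $K_1$ of $K(u)$, for any given $u\in L\setminus K$. Indeed, admissibility is preserved by unions of chains, and countably many such steps close the field under $\partial$.

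The element $u$ is transcendental over $K$. So for each $y\in L$ there is a unique extension to $K_1$ with $\partial u=y$, and each $\partial f$ is an affine function of $y$. Thus (1) for $K_1$ is a countable set of first-order conditions on $y$. By saturation, it suffices to satisfy (1) for finitely many $f_i\preccurlyeq1$ and $0\neq g_j\prec1$.

Apply Lemma 4. Add the monomial factors of the $g_j$ to the list $m_k=b_kU^{l_k}$, and change signs so that $b_k>0$. It suffices to arrange
$$m_j^\dagger>0\quad\text{and}\quad\partial m_k\prec m_j^\dagger\qquad\text{for all }k\text{ and all }j\text{ with }m_j\prec1.\tag{2}$$
Indeed, (2) makes every $\partial f_i$ and every $e_j^\dagger$ negligible compared with each such $m_j^\dagger$, which gives (1).

We will choose a positive $U_0\in K$ and prescribe $U^\dagger=U_0^\dagger$. This amounts to a choice of $y$, since $K(U)=K(u)$. Put $\tilde m_k=b_kU_0^{l_k}\in K$, so that $m_k^\dagger=\tilde m_k^\dagger$.

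If all $l_k=0$, any $U_0$ works. If $\operatorname{val}U\in\Gamma=\operatorname{val}K^\times$, choose $U_0\asymp U$. Then $\tilde m_k\asymp m_k$ and $\partial\tilde m_k\asymp\partial m_k$, so (2) follows from admissibility on $K$.

Now suppose $\operatorname{val}U\notin\Gamma$ and some $l_k\ne0$. For $l_k\ne0$ put $\alpha_k=-\operatorname{val}(b_k)/l_k$, so that
$$\operatorname{val}m_k=l_k(\operatorname{val}U-\alpha_k)>0.$$
Replace $U$ by a suitable $(U/b)^{\pm1}$ with $b\in K^{>0}$, which leaves the set of monomials unchanged. We may then assume that an $\alpha_k$ nearest to $\operatorname{val}U$ equals $0$ and that $\operatorname{val}U>0$. Every positive $\alpha_k$ is then at least $2\operatorname{val}U$.

Since $\Gamma$ is divisible and nonzero, we can choose a positive $\beta\in\Gamma$ such that

* $2\beta\le|\alpha_k|$ whenever $\alpha_k\ne0$, and
* $\beta\le\operatorname{val}m_k$ whenever $l_k=0$ and $m_k\prec1$.

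Take $U_0$ with $\operatorname{val}U_0=\beta$. There are three kinds of index.

1. If $l_k=0$, then $\tilde m_k=m_k$.
2. If $l_k\neq0$ and $\alpha_k\ne0$, then $\operatorname{val}m_k\ge\frac12|l_k\alpha_k|$ and $\frac12|l_k\alpha_k|\le\operatorname{val}\tilde m_k\le\frac32|l_k\alpha_k|$.
3. If $l_k\neq0$ and $\alpha_k=0$, then $l_k>0$, $b_k\asymp1$ and $\operatorname{val}\tilde m_k=l_k\beta$.

Let $m_j\prec1$. For all three kinds, $\tilde m_j/U_0^q\prec1$ for some rational $q>0$. Admissibility on $K$ gives
$$m_j^\dagger=\tilde m_j^\dagger>qU_0^\dagger>0.$$
For $k$ of the first two kinds we have $m_k\preccurlyeq\tilde m_k^{1/3}\preccurlyeq1$, so
$$\partial m_k=m_k\tilde m_k^\dagger\preccurlyeq\partial\big(\tilde m_k^{1/3}\big)\prec\tilde m_j^\dagger.$$
For $k$ of the third kind we have $b_k^\dagger\prec U_0^\dagger$ and $m_k\prec1$, so
$$\partial m_k=m_k\big(b_k^\dagger+l_kU_0^\dagger\big)\prec U_0^\dagger\preccurlyeq m_j^\dagger.$$
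This proves (2). ∎

## 5. One certificate characterizes progress

### Results from asymptotic differential algebra

A *pre-H-field* is an ordered differential field with a convex valuation ring $\mathcal O$ such that

* $f>\mathcal O$ implies $f'>0$, and
* $f\preccurlyeq1$ and $0\ne g\prec1$ imply $f'\prec g'/g$.

Its derivation is *small* if $f\prec1$ implies $f'\prec1$. The *H-closed fields* (Liouville closed, ω-free, newtonian H-fields) are a class of real closed pre-H-fields whose valuation is trivial on the constants. An *analytic Hardy field* is a differential field of germs at $+\infty$ of real-analytic functions on half-lines. We use three results.

* **(H1)** Every pre-H-field embeds in an H-closed field [8, §§10.5, 11.7, 14.5].
* **(H2)** The theory $T_H$ of H-closed fields with small derivation is complete and decidable. It eliminates quantifiers in the language of ordered valued differential fields, with inversion and the predicates
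$$\Lambda(a)\equiv\exists y\,(y\succ1\wedge a=-y^{\dagger\dagger}),\qquad\Omega(a)\equiv\exists y\,(y\ne0\wedge4y''+ay=0)$$
[8, 16.0.1, 16.6.3].
* **(H3)** Every maximal analytic Hardy field is a model of $T_H$ with constant field $\mathbb R$ [9, analytic version of the main theorem].

Fix a maximal analytic Hardy field $\mathcal H$. For real $c$, solving the two differential equations shows that $\Lambda(c)$ and $\Omega(c)$ each hold in $\mathcal H$ exactly when $c\le0$. By completeness, the same is true for constants in every model of $T_H$. By (H2), every formula restricted to constant arguments is therefore $T_H$-equivalent to a computable quantifier-free formula of ordered rings.

Given $G$, which we may assume quantifier-free, let $\theta(w)$ be the formula obtained in this way from
$$\exists s,\xi\ \big(s>0\wedge s\succ1\wedge s'=1\wedge\xi-a\prec1\wedge-s^2\xi'-b\prec1\wedge G(\xi,-s^2\xi',z)\big).\tag{3}$$
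Asymptotic relations on tuples are read coordinatewise.

**Theorem 5.** For each $G$ one can compute a certificate $\rho$ such that, in the tame semantics,
$$\mathsf{Next}\,G\iff\mathsf{Lim}_\rho G\iff\theta$$
at every real $w$.

*Proof.* The implication $\mathsf{Next}\,G\Rightarrow\mathsf{Lim}_\rho G$ holds for every $\rho$, by soundness of ML.

**Step 1: $\theta$ implies $\mathsf{Next}\,G$.** Take witnesses of (3) in $\mathcal H$. The germ $s$ is the identity plus a constant, so we may regard $\xi$ as a function of $s$. Put $\gamma(t)=\xi(1/t)$ for small $t>0$, and $\gamma(0)=a$.

Then $\gamma(t)\to a$ and $\gamma'(t)\to b$ as $t\downarrow0$. For small $T$, the map $\gamma$ is thus $C^1$ on $[0,T]$, and on $(0,T]$ it is analytic and satisfies $G$.

Any real polynomial in $(t,\gamma,\gamma')$ gives an element of $\mathcal H$, so it has constant sign near $0^+$. By analyticity it vanishes identically or has finitely many zeros in $(0,T]$. Hence $\gamma$ is tame.

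**Step 2: a universal list of observables.** Fix a computable sequence of observables $r_i(t,\xi,w,c_1,\dots,c_{i-1})$ that contains, up to dummy arguments, every observable in $t,\xi,w$ and finitely many $c_j$. Let $\rho_m=(r_1,\dots,r_m)$.

We show that $\mathsf{Lim}_{\rho_m}G\to\theta$ is valid for some $m$. Such an $m$ can then be found with Tarski's decision procedure.

Suppose there is no such $m$. Consider the following theory, with constants $t,\xi,v,w,c_1,c_2,\dots$:

* the axioms of real closed fields, $\neg\theta(w)$, $G(\xi,v,z)$, $t>0$, and all $\mathsf{Mon}_i$;
* for each $i$ and each observable $e=e(w,c_1,\dots,c_j)$, the sentence
$$e>0\to\big(t<e\wedge|\xi-a|<e\wedge|v-b|<e\wedge|r_i-c_i|<e\big).$$

Every finite part is satisfiable in $\mathbb R$. To see this, take $m$ large and a real $w$ satisfying $\mathsf{Lim}_{\rho_m}G\wedge\neg\theta$. Take the witnesses $c_i$, and choose $\varepsilon$ below the finitely many positive values of the observables $e$ concerned. By compactness the theory has a model $L$.

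Let $C$ be the real closure of $\mathbb Q(w,c_1,c_2,\dots)$ in $L$. This is also the definable closure of those elements. Let $\mathcal O$ be the convex hull of $C$. Every element of $C\cap(0,1]$ is the value of some observable $e$, so
$$t\prec1,\qquad\xi-a\prec1,\qquad v-b\prec1,\qquad r_i-c_i\prec1.\tag{4}$$

Let $h$ be any $C$-definable function of $(t,\xi)$. Its truncation to $[-1,1]$ is one of the $r_i$, evaluated at our $w$ and $c$. If $h(t,\xi)\prec1$, then (4) forces $c_i=0$. Hence $\mathsf{Mon}_i$ gives
$$h\text{ differentiable at }(t,\xi)\text{ and }h(t,\xi)\prec1\ \Longrightarrow\ \operatorname{sgn}h=\operatorname{sgn}Dh.\tag{5}$$

**Step 3: an admissible derivation.** Let $K$ be the real closure of $C(t,\xi)$ in $L$. Since $0<t\prec1$, the element $t$ is transcendental over $C$. Extend it to a transcendence basis $p=(t,(\xi_j)_{j\in J})$ of $K$ over $C$. Let $\partial:K\to L$ be the derivation with $\partial C=0$, $\partial t=1$, and $\partial\xi_j=v_j$ for $j\in J$.

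Each $f\in K$ equals $h(p)$ for a $C$-definable function $h$. Because $p$ is algebraically independent over $C$, every $C$-definable set containing $p$ is a neighbourhood of $p$. So $h$ is $C^1$ near $p$, and near $p$ it satisfies the minimal polynomial equation of $f$ over $C(p)$. Implicit differentiation gives $Dh=\partial f$.

For $j\notin J$, write $\xi_j=h(p)$. Apply (5) to the $j$-th coordinate function minus $h$, whose value at our point is $0$. This gives $v_j=Dh=\partial\xi_j$. Thus $\partial\xi=v$.

By (5), $g^\dagger>0$ for every nonzero $g\prec1$ in $K$. Now let $f\in K$ with $f\preccurlyeq1$. Scaling by an element of $C$, we may assume $|f|\le1$. Then $f$ is the value of some $r_i$, so $f=c_i+f_0$ with $f_0\prec1$.

For each $\kappa\in C^\times$, the element $g(\kappa+f_0)$ is nonzero and $\prec1$. Hence
$$g^\dagger+\frac{\partial f}{\kappa+f_0}>0.$$
Using both signs of $\kappa$ gives $|\partial f|<2\kappa g^\dagger$ for all positive $\kappa\in C$. That is, $\partial f\prec g^\dagger$. So $\partial$ is admissible.

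**Step 4: the contradiction.** Replace $(L,\mathcal O)$ by an $\aleph_1$-saturated elementary extension. The field $K$ is countable and nontrivially valued, so Proposition 2 gives a field $\widehat K$ closed under $\partial$.

Equip $\widehat K$ with the derivation $f'=-t^2\partial f$. This makes it a pre-H-field. The second axiom is immediate from (1). For the first, $f>\mathcal O$ gives $(1/f)^\dagger>0$ with respect to $\partial$, so $\partial f<0$ and $f'>0$.

The element $s=1/t$ satisfies $s>0$, $s\succ1$ and $s'=1$. Also $-s^2\xi'=v$ and $w'=0$.

By (H1), embed $\widehat K$ in an H-closed field. Its derivation is small, because $f\prec1$ implies $f'\prec t'/t=-t\prec1$. So it is a model of $T_H$. By (4) it satisfies (3) at the constants $w$. Hence $\theta(w)$ holds, contradicting $\neg\theta(w)$. ∎

## 6. Completeness

### Proof of Theorem 1(b)

Write $\Theta_G=\mathsf{Lim}_\rho G$ for the certificate of Theorem 5. Define the real-arithmetic formula
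$$I(z)\equiv\forall x\forall x'\Big(F\to\big(P\to\neg\Theta_{F\wedge\neg P}\big)\wedge\big(\neg P\to\neg(\Theta_{(F\wedge P)^-})^-\big)\Big).$$
By Theorem 5 and soundness of RI, $I(z)$ defines exactly the parameters for which $P$ is a tame invariant. It is computable, so invariance is decidable.

Axiom ML and the rules for assignments derive $\mathsf{Next}\,G\to\Theta_G$ and $\mathsf{Prev}\,G\to(\Theta_{G^-})^-$. With RI they derive
$$I(z)\to(P\to[x:F]P).$$
If $P\to[x:F]P$ is valid for tame flows, then $I(z)$ is valid in real arithmetic, which completes the derivation. The converse is part (a).

For $k\ge2$, put
$$F_k\equiv F\wedge y_1=x'\wedge y_2=y_1'\wedge\dots\wedge y_{k-1}=y_{k-2}'.$$
The $x$-components of tame $F_k$-flows are exactly the $k$-tame $F$-flows. So $P$ is a $k$-tame invariant of $F$ if and only if it is a tame invariant of $F_k$. This is decidable. When it holds, $\mathcal C_0$ derives $P\to[x,y:F_k]P$. Generalization and $k-1$ applications of AG then give $P\to[x:F]P$. ∎

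### Proof of Theorem 1(c)

The following lemma is in the spirit of [7].

**Lemma 6.** Fix $z$. If there is a $C^1$ $G$-flow, then there is an analytic $G$-flow.

*Proof.* Let $\gamma$ be a $C^1$ $G$-flow. Choose a nonempty open time interval $J$ and a semialgebraic set $M\supseteq\gamma(J)$ with $\dim M$ minimal over all such pairs.

Partition $M$ into finitely many semialgebraic analytic submanifolds. Their preimages are locally closed and cover $J$, so one of them contains an interval. We may therefore assume that $M$ is such a submanifold.

The semialgebraic set $\{\xi\in M:\exists v\in T_\xi M\ G(\xi,v,z)\}$ contains $\gamma(J)$, so it has dimension $\dim M$. A semialgebraic choice of $v$ on this set is analytic on some nonempty open subset of $M$. A short integral curve of this vector field is an analytic $G$-flow. ∎

*1 implies 2.* If the closed formula $Q$ fails somewhere along a $C^1$ $F$-flow, it fails on an interval. Apply Lemma 6 to $F\wedge\neg Q$.

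*2 implies 3.* The formula $\tau=0\vee Q$ is a tame invariant of $F\wedge\tau'=1$. Apply (b).

*3 implies 1.* By soundness, $Q$ holds on $(0,T]$ along every analytic $F$-flow. By closedness it also holds at $0$.

Finally, let closed $F$ and $G$ have the same analytic flows. Since 1 implies 2, $G$ is a tame invariant of $F$. So $G\to[x:F]G$ is derivable, and symmetrically so is $F\to[x:G]F$. Two applications of REF finish the proof. ∎

### Proof of Theorem 1(d)

If $\mathsf{NoGap}$ is valid, the soundness proof of GS⁺ decomposes every flow. Conversely, suppose $\mathsf{Gap}(F,G)$ holds at some state. Its witness is an $(F\vee G)$-flow. No piece of positive duration containing the given endpoint is an $F$-flow or a $G$-flow, so the witness has no decomposition. The case $\mathsf{Gap}(G,F)$ is symmetric. Decidability follows from Theorem 5.

Section 3 showed that mode consistency implies $\mathsf{NoGap}$. For strictness, take $F\equiv x'=1\wedge x<0$ and $G\equiv x'=1$. Since $F\to G$, the formula $\mathsf{NoGap}$ is valid. But the state $x=0$, $x'=1$ is an exit point of $F$ and an entry point of $G$, and $F\leftrightarrow G$ fails there. ∎

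### An example

Let
$$F\equiv x'=1\wedge x\ge0\wedge x|y'|\le|y|,\qquad P\equiv y=0\wedge y'=0.$$
This is the singular differential inequality behind Nagumo's uniqueness criterion.

Since $P$ is closed, the empty certificate proves the backward clause of RI. For the forward clause, start at a state of $F\wedge P$ with $x=x_0$. Use the truncations to $[-1,1]$ of
$$r_1=x-x_0,\qquad r_2=y/x,\qquad r_3=y-c_2x/2,$$
with $r_2=0$ at $x=0$. Suppose $\mathsf{Lim}_\rho(F\wedge\neg P)$ holds, and take $\varepsilon$ small.

* We have $c_1=0$, so $\mathsf{Mon}_1$ gives $x>x_0\ge0$. Then $F\wedge\neg P$ gives $y\ne0$.
* If $x_0>0$, then $c_2=0$. If $x_0=0$, then $c_3=0$, and $c_2\ne0$ would give $r_3$ and $Dr_3=y'-c_2/2$ opposite signs. So $c_2=0$ in both cases.
* Now $\mathsf{Mon}_2$ says that $y$ and $xy'-y$ have the same sign. Hence $x|y'|>|y|$, contradicting $F$.

So $\mathcal C_0$ derives the invariant.

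If the inequality is relaxed to $x|y'|\le\frac32|y|$, the tame flow $x=t$, $y=t^{3/2}$ leaves $P$. However, $P$ remains a 2-tame invariant, because $y^2/x^3$ is nonincreasing and has initial limit $0$ along any $C^2$ flow starting in $P$. So $\mathcal C$ derives this analytic invariant although $\mathcal C_0$ does not.

## 7. Limits

We prove Theorem 1(e). The first reduction adapts Singer's use of $ty'=\lambda y$ to define the natural numbers (see [10]). The second detects integers by oscillation, an idea found in [11].

Let $p\in\mathbb Z[\lambda_1,\dots,\lambda_m]$. The polynomials with no zero over $\mathbb N$ do not form a recursively enumerable set, and the same holds over $\mathbb Z$ [14].

**Analytic flows.** With parameters $\lambda$, put
$$F\equiv p(\lambda)=0\wedge\tau'=1\wedge\bigwedge_j\tau y_j'=\lambda_jy_j,\qquad P\equiv\tau y_1\cdots y_m=0.$$
A zero $\lambda\in\mathbb N^m$ gives the flow $\tau=t$, $y_j=t^{\lambda_j}$, which leaves $P$.

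Conversely, let an analytic $F$-flow lead from $P$ to $\neg P$. On the maximal final interval where $\tau\ne0$, we have $y_j=\kappa_j|\tau|^{\lambda_j}$ with $\kappa_j\ne0$. So $P$ fails throughout that interval, and $\tau$ must vanish at its left endpoint. Smoothness there forces $\lambda\in\mathbb N^m$.

Thus $P$ is an invariant exactly when $p$ has no zero in $\mathbb N^m$.

**All $C^1$ flows.** Use complex variables $\zeta_0,\dots,\zeta_m$, each a pair of real variables, and put $\lambda_0=1$. Let $P\equiv\tau=0$. Let $F$ be the conjunction of $p(\lambda)=0$, $\tau'=1$, $\tau\ge0$ and, for every $j$,
$$\tau\zeta_j'=(2+i\lambda_j)\zeta_j,\qquad|\zeta_j|^2=\tau^4,\qquad\zeta_0=\tau^2\to\zeta_j=\tau^2.$$
An integer zero of $p$ gives the $C^1$ flow $\tau=t$, $\zeta_j=t^2e^{i\lambda_j\log t}$, which leaves $P$.

Conversely, any $F$-flow starting in $P$ has $\tau=t$ and $\zeta_j=\kappa_jt^2e^{i\lambda_j\log t}$ with $|\kappa_j|=1$. There are two times in $(0,T]$ at which $\zeta_0=t^2$ and whose logarithms differ by $2\pi$. The last constraint at these two times gives $e^{2\pi i\lambda_j}=1$.

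Thus $P$ is an invariant exactly when $p$ has no zero in $\mathbb Z^m$. ∎
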